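\documentclass{article}

\usepackage{amsmath,amssymb}

\newcommand{\proof}{{\bf Proof: }}
\newcommand{\remark}{{\bf Remark: }}
\newcommand{\remarks}{{\bf Remarks: }}
\newcommand{\example}{{\bf Example: }}
\newcommand{\hb}{\hspace*{\fill}$\Box$\\[1ex]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\parindent0pt

\title{\bf Paz's conjecture and matrices of rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Paz conjectured that the products of at most $2n-2$ elements of any generating set of the algebra of $n\times n$ matrices span this algebra. Suppose that the products of at most $t$ generators span a space containing a matrix of rank one. We show that length $2n-2+t^2/(n+t)$ suffices, over any field; the known estimate in terms of $t$ was $2n-2+t$. The conjecture follows whenever $t(t-1)<n$, and the best general bound is improved whenever $t<(\sqrt2-1)n$. The conjecture is not proved in general. We also determine the limiting growth of those sets with $t=o(n)$ whose length is close to $2n$.
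\end{abstract}

\section{Introduction}\label{introduction}

\subsection{Lengths of generating sets}

Let $F$ be any field, and let $S$ be a set of matrices generating $M=M_n(F)$ as a unital algebra. For $k\geq0$, write $L_k$ for the span of all products of at most $k$ elements of $S$, the empty product being the identity. Put $L_k=0$ for $k<0$, and $V=L_1$. The product of two subspaces means the span of the products of their elements, so that $L_kV=VL_k=L_{k+1}$ for $k\geq0$.

\begin{definition} The length $\ell=\ell(S)$ is the least $k$ such that $L_k=M$. The least $k$ such that $L_k$ contains a matrix of rank one is denoted by $t=t(S)$. The growth of $S$ is recorded by the numbers
$$h(k)=\dim L_k-\dim L_{k-1},\qquad 0\leq k\leq\ell.$$
\end{definition}

In 1984, A.~Paz \cite{Paz} proved a quadratic bound for $\ell$ and conjectured that
$$\ell\leq 2n-2.$$
This would be best possible: a nilpotent Jordan block, together with the matrix unit in the opposite corner, has length exactly $2n-2$ (see \cite{Laffey} and \cite[Section 1.2]{VGSA}).\\[1ex]
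The general bound was lowered to $O(n^{3/2})$ by C.~Pappacena \cite{Pappacena} and to $O(n\log n)$ by Y.~Shitov \cite{Shitov}; see also \cite{Sprung}. The best bound at present,
\begin{equation}\label{general}
\ell\leq\frac{3}{\sqrt2}\,n-2,
\end{equation}
is due to I.~Vorotnikov, N.~Glebskii, A.~Shipova and I.~Afanasev \cite{VGSA}, who also prove the conjecture for $n\leq33$ and for odd $n\leq43$.\\[1ex]
For arbitrary $n$, the sharp bound is known under two main types of hypothesis on the generators. The first is spectral. The conjecture holds if $V$ contains a nonderogatory matrix \cite{GLMS}, and more generally if $V$ contains a matrix whose minimal polynomial has degree greater than $n/2$ \cite[Section 7]{VGSA}.\\[1ex]
The second concerns matrices of small rank, which also drive the arguments of \cite{Pappacena,Shitov}. W.~E.~Longstaff and P.~Rosenthal \cite{LR} obtained the bound $2n-2$ for pairs of complex matrices one of which has rank one. For a matrix of rank one occurring later, Pappacena's estimate \cite{Pappacena} reads
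\begin{equation}\label{linear}
\ell\leq2n-2+t.
\end{equation}
It allows $t$ steps for reaching the matrix, and $n-1$ steps on either side for moving its column and its row. Thus every step spent in reaching rank one is added to the bound.

\subsection{Results}

We show that the cost of these first $t$ steps is only of order $t^2/n$.

\begin{theorem}\label{main1} For every field $F$ and every generating set $S$ of $M_n(F)$,
$$\ell\leq 2n-2+\frac{t^2}{n+t}.$$
In particular, Paz's conjecture holds for $S$ if $t(t-1)<n$.
\end{theorem}

There is no restriction on the number of generators or on their spectra. The bound is smaller than (\ref{linear}) for all $t\geq1$, and smaller than (\ref{general}) exactly when $t<(\sqrt2-1)n$. It has the conjectured leading term $2n$ as soon as $t=o(n)$.\\[1ex]
The theorem does not settle Paz's conjecture, since $t$ need not be small. For $t\geq(\sqrt2-1)n$, we obtain no improvement of (\ref{general}).\\[1ex]
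Theorem \ref{main1} will be derived from a lower bound for each individual increment.

\begin{theorem}\label{main2} For all $0\leq k\leq\ell$, we have
$$h(k)\geq\min\{\,k+1,\;\ell-k+1,\;\ell+2-n-t\,\}.$$
\end{theorem}

The first entry of the minimum does not involve $t$, and this accounts for the quadratic error term.\\[1ex]
In section \ref{words}, we attach a tree of words to a matrix of rank one. In section \ref{rows}, this tree is used to cut each $L_k$ into $n$ rows, and we find a long branch of rows which all become non-zero early and are completed late. Section \ref{growth} turns this branch into a proof of both theorems, using a boundary function introduced in \cite{VGSA}. Consequences are collected in section \ref{applications}.\\[1ex]
Section \ref{asymp} treats sets of nearly extremal length. There we prove:

\begin{theorem}\label{main3} Along any sequence of generating sets with $n\to\infty$, $t/n\to0$ and $\liminf\ell/n\geq2$, the distribution of the numbers $h(k)$, rescaled by $n$, converges to the triangular law on $[0,2]$.
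\end{theorem}

\section{Words and trees}\label{words}

Choose $x_1,\ldots,x_m\in S$ which, together with the identity, span $V$. Let $\Omega$ be the set of finite words in the letters $1,\ldots,m$. For $w=i_1\ldots i_s$, put $|w|=s$ and
$$x_w=x_{i_s}\cdots x_{i_1}.$$
Appending a letter thus multiplies on the left: $x_{wi}=x_ix_w$. The empty word is written $\varepsilon$.\\[1ex]
We order $\Omega$ first by length, and words of equal length lexicographically. Each word has only finitely many predecessors, and $w'<w$ implies $w'i<wi$ for every letter $i$.\\[1ex]
Let $W=F^n$ be the space of column vectors and $W^*$ the space of row vectors. From now on, fix a matrix of rank one
$$\delta\gamma\in L_t,\qquad 0\not=\delta\in W,\quad 0\not=\gamma\in W^*.$$
For $w\in\Omega$, let $K_{<w}\subset W$ be the span of the vectors $x_{w'}\delta$ with $w'<w$, and define $K_{\leq w}$ in the same way. The compatibility of the order with appending letters gives
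\begin{equation}\label{monotone}
x_iK_{<w}\subset K_{<wi}.
\end{equation}

\begin{definition} A word $w$ is called standard if $x_w\delta\not\in K_{<w}$. The set of standard words is denoted by $T$.
\end{definition}

\begin{lemma}\label{tree} The set $T$ contains $\varepsilon$, is closed under taking prefixes, and has $n$ elements. In particular, $|w|\leq n-1$ for $w\in T$. The spaces $K_{\leq w}$ for $w\in T$ form a complete flag in $W$.
\end{lemma}

\proof The empty word is standard because $\delta\not=0$. If $w$ is not standard, then $x_{wi}\delta\in x_iK_{<w}\subset K_{<wi}$ by (\ref{monotone}), so $wi$ is not standard either. Hence $T$ is closed under prefixes.\\[1ex]
By induction along the order, the vectors $x_{w'}\delta$ with $w'\in T$ and $w'\leq w$ form a basis of $K_{\leq w}$. The matrices $x_w$ span $M$, and $M\delta=W$. This proves the statements on the size of $T$ and on the flag. Finally, a standard word $w$ has $|w|+1$ standard prefixes.\hb

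\remark Selecting a tree-indexed basis of a cyclic module by a minimality rule is a classical device. With the purely lexicographic order, it underlies the cell decomposition of non-commutative Hilbert schemes in \cite{Reineke}. What matters below is the inclusion (\ref{monotone}): each edge of the tree carries one step of the flag to another.

\section{The row decomposition}\label{rows}

For a subspace $K\subset W$, denote by $M(K)$ the right ideal of matrices all of whose columns lie in $K$.

\begin{definition} For a subspace $U\subset M$ and a word $w\in T$, the row of $U$ at $w$ is the subspace
$$U_w=\{\beta\in W^*\,:\,(x_w\delta)\beta\in U+M(K_{<w})\}.$$
\end{definition}

Clearly $U\subset U'$ implies $U_w\subset U'_w$.

\begin{lemma}\label{rowlemma} For every subspace $U\subset M$, the following hold:
\begin{enumerate}
\item $\dim U=\sum_{w\in T}\dim U_w$.
\item $U_wV\subset(UV)_w$ for all $w\in T$.
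\item $U_w\subset(x_iU)_{wi}$ whenever $wi\in T$.
\end{enumerate}
\end{lemma}

\proof By Lemma \ref{tree}, the right ideals $M(K_{\leq w})$ for $w\in T$ filter $M$. The map $\beta\mapsto(x_w\delta)\beta$ identifies $W^*$ with the subquotient $M(K_{\leq w})/M(K_{<w})$. Under this identification, $U_w$ is the image of $U\cap M(K_{\leq w})$. This proves the first claim.\\[1ex]
For the other two, suppose that $(x_w\delta)\beta\in U+M(K_{<w})$. Multiplying on the right by $v\in V$ gives $\beta v\in(UV)_w$. Multiplying on the left by $x_i$ and using (\ref{monotone}) gives $(x_{wi}\delta)\beta\in x_iU+M(K_{<wi})$.\hb

Since $V$ contains the identity and generates $M$, every subspace $B\subset W^*$ satisfies
\begin{equation}\label{expand}
0\not=B\not=W^*\quad\Longrightarrow\quad B\subsetneq BV.
\end{equation}
Write $R_w(k)=(L_k)_w$ for the rows of the word spaces. They increase with $k$. By Lemma \ref{rowlemma} and (\ref{expand}), we have
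\begin{eqnarray}
R_w(k)\not=0&\Longrightarrow&R_w(k+n-1)=W^*,\label{fill}\\
wi\in T&\Longrightarrow&R_w(k)\subset R_{wi}(k+1).\label{shift}
\end{eqnarray}
For the rest of the paper, put
$$c=\ell+2-n-t.$$

\begin{proposition}\label{branch} There exist an integer $a\geq0$ with $c-1\leq a\leq n-1$ and distinct words $w_0,\ldots,w_a\in T$ such that
$$R_{w_j}(t+j)\not=0\quad\mbox{ and }\quad R_{w_j}(\ell-1-a+j)\not=W^*$$
for all $j=0,\ldots,a$. In particular, $c\leq n$.
\end{proposition}

\proof We have $\gamma\in R_\varepsilon(t)$, since $\delta\gamma\in L_t$. By (\ref{shift}), it follows that
$$R_w(t+|w|)\not=0\quad\mbox{ for all }w\in T.$$
On the other hand, $L_{\ell-1}\not=M$. By Lemma \ref{rowlemma}(1), there is a word $w\in T$ with $R_w(\ell-1)\not=W^*$. Let $a=|w|$, and let $w_j$ be the prefix of $w$ of length $j$. These words are standard, and $a\leq n-1$, by Lemma \ref{tree}. Applying (\ref{shift}) along the branch from $w_j$ to $w$ yields
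$$R_{w_j}(\ell-1-a+j)\subset R_w(\ell-1)\not=W^*.$$
Finally, (\ref{fill}) gives $R_w(t+a+n-1)=W^*$. Hence $\ell\leq t+a+n-1$, which is the inequality $c-1\leq a$.\hb

\remark The inequality $c\leq n$ is precisely (\ref{linear}). The improvement will come from using all the rows along the branch at once.

\section{Growth of the word spaces}\label{growth}

\subsection{A boundary function}

The following function, and its propagation property in Lemma \ref{propagation}, are taken from \cite[Section 3]{VGSA}. We include proofs in the form needed here. Comparing two minimizers with their sum and their intersection is also the basic step of Y.~O.~Hamidoune's isoperimetric method \cite{Hamidoune}.

\begin{definition} Let $i\geq0$ and $s\geq-1$. A pair $(U,Z)$ of subspaces of $M$ is admissible for $(i,s)$ if
$$U\subset L_s\quad\mbox{ and }\quad UV+L_i\subset Z.$$
Its excess is $\dim Z-\dim U$. Let $\rho(i,s)$ be the least excess of a pair admissible for $(i,s)$, and call the pairs attaining it minimal.
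\end{definition}

Since $1\in V$, every admissible pair satisfies $U\subset Z$.

\begin{lemma}\label{basic} The function $\rho(i,s)$ is weakly increasing in $i$ and weakly decreasing in $s$. Moreover,
$$\rho(k,k-1)\leq h(k)\;\mbox{ for }0\leq k\leq\ell,\qquad \rho(0,s)\geq1\;\mbox{ for }s<\ell.$$
\end{lemma}

\proof Monotonicity is immediate from the definition. The pair $(L_{k-1},L_k)$ is admissible for $(k,k-1)$ and has excess $h(k)$. If a pair admissible for $(0,s)$ has excess zero, then $U=Z$ contains the identity and satisfies $UV\subset U$. Thus $M=U\subset L_s$, and $s\geq\ell$.\hb

\begin{lemma}\label{propagation} If $\rho(i,s)=\rho(i+1,s)$, then
$$\rho(i+1+r,s+r)\leq\rho(i+1,s)\quad\mbox{ for all }r\geq0.$$
\end{lemma}

\proof It is enough to show that the hypothesis implies
\begin{equation}\label{step}
\rho(i+2,s+1)=\rho(i+1,s+1).
\end{equation}
Indeed, the right hand side is at most $\rho(i+1,s)$, and (\ref{step}) is the hypothesis for $(i+1,s+1)$, so we can conclude by induction on $r$.\\[1ex]
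Let $(U,Z)$ be minimal for $(i+1,s)$. By hypothesis, its excess equals $\rho(i,s)$. Let $(U',Z')$ be any pair which is minimal for $(i+1,s+1)$, and let $x\in V$. Write $x^{-1}$ for the inverse image under left multiplication by $x$, and consider the pairs
$$(U\cap x^{-1}U',\;Z\cap x^{-1}Z')\quad\mbox{ and }\quad(U'+xU,\;Z'+xZ).$$
Left and right multiplications commute, and we have $xL_i\subset L_{i+1}\subset Z'$ and $xU\subset L_{s+1}$. Therefore the first pair is admissible for $(i,s)$, and the second one for $(i+1,s+1)$.\\[1ex]
The rank formula for the map $U\rightarrow M/U'$ induced by $x$ gives
$$\dim(U\cap x^{-1}U')+\dim(U'+xU)=\dim U+\dim U',$$
and the same holds for $Z$ and $Z'$. So the two excesses add up to
$$\rho(i,s)+\rho(i+1,s+1),$$
and both pairs must be minimal.\\[1ex]
We can thus replace $(U',Z')$ by the second pair. Doing so successively for $x=1,x_1,\ldots,x_m$ produces a pair $(U'',Z'')$, minimal for $(i+1,s+1)$, with
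$$Z''\supset VZ\supset VL_{i+1}=L_{i+2}.$$
This pair is admissible for $(i+2,s+1)$, which proves (\ref{step}).\hb

\subsection{Counting incomplete rows}

\begin{lemma}\label{count} The number $\rho(i,s)$ is at least the number of words $w\in T$ such that $R_w(i)\not=0$ and $R_w(s)\not=W^*$.
\end{lemma}

\proof Let $(U,Z)$ be admissible for $(i,s)$. Then $U_w\subset Z_w$ for all $w\in T$, and by Lemma \ref{rowlemma}(1) the excess equals
$$\sum_{w\in T}(\dim Z_w-\dim U_w).$$
Let $w$ be a word as in the statement. If $U_w=0$, the corresponding summand is positive, because $Z_w\supset R_w(i)\not=0$. Otherwise, $U_w\subset R_w(s)$ is a non-zero proper subspace of $W^*$. Then $Z_w\supset U_wV\supsetneq U_w$ by Lemma \ref{rowlemma}(2) and (\ref{expand}), and the summand is again positive.\hb

\begin{corollary}\label{window} For all integers $p,g\geq0$, we have
$$\rho(p,p+g-1)\geq\min\{\,c-g,\;p-t+1,\;\ell-p-g+1\,\}.$$
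\end{corollary}

\proof Take $a$ and $w_0,\ldots,w_a$ from Proposition \ref{branch}. The word $w_j$ is counted in Lemma \ref{count} provided that $t+j\leq p$ and $p+g-1\leq\ell-1-a+j$. This holds for all $j$ with
$$\max\{0,\;p+g-\ell+a\}\leq j\leq\min\{a,\;p-t\}.$$
The number of such $j$ is at least
$$\min\{\,a+1,\;\ell-t-a-g+1,\;p-t+1,\;\ell-p-g+1\,\}.$$
The first entry is at least $c$, since $a\geq c-1$. The second is at least $c-g$, since $a\leq n-1$.\hb

The case $g=0$ gives Theorem \ref{main2} with $k-t+1$ in place of $k+1$. To remove this delay, we use Lemma \ref{propagation} to move to a later stage, at which enough rows of the branch are non-zero.\\[2ex]
{\bf Proof (of Theorem \ref{main2}):} Fix $0\leq k\leq\ell$, and put $r=c+t-1-k$.\\[1ex]
If $r\leq0$, then $k-t+1\geq c$. By Lemma \ref{basic} and Corollary \ref{window},
$$h(k)\geq\rho(k,k-1)\geq\min\{c,\;\ell-k+1\},$$
as required.\\[1ex]
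Now assume $r>0$. By Lemma \ref{basic}, we have
$$1\leq\rho(0,k-1)\leq\rho(1,k-1)\leq\ldots\leq\rho(k,k-1)\leq h(k).$$
If the $k+1$ values of $\rho$ in this chain are distinct, then $h(k)\geq k+1$, and we are done. Otherwise, let $i\leq k-1$ be maximal such that $\rho(i,k-1)=\rho(i+1,k-1)$, and put $g=k-1-i$. The $g$ steps from $\rho(i+1,k-1)$ to $\rho(k,k-1)$ are strict. Together with Lemma \ref{propagation}, this gives
$$h(k)\geq g+\rho(i+1,k-1)\geq g+\rho(i+1+r,k-1+r).$$
Put $p=i+1+r$. Then $p+g=k+r=c+t-1=\ell+1-n$, so that
$$k-1+r=p+g-1,\qquad p-t+1=c-g,\qquad \ell-p-g+1=n.$$
Since $c\leq n$, Corollary \ref{window} yields $\rho(i+1+r,k-1+r)\geq c-g$. Hence $h(k)\geq c$.\hb

{\bf Proof (of Theorem \ref{main1}):} We claim that
\begin{equation}\label{area}
c\,(n+t)\leq n^2.
\end{equation}
This is clear if $c\leq0$. If $c\geq1$, consider the rectangle of lattice points
$$Q=\{0,\ldots,c-1\}\times\{0,\ldots,n+t-1\},$$
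and let $q(k)$ be the number of its points whose coordinates have sum $k$. The largest such sum is $c+n+t-2=\ell$. We have $q(k)\leq c$, and counting from the two extreme corners gives $q(k)\leq k+1$ and $q(k)\leq\ell-k+1$. Theorem \ref{main2} thus shows that
\begin{equation}\label{dominate}
q(k)\leq h(k)\quad\mbox{ for }0\leq k\leq\ell.
\end{equation}
Summation over $k$ proves (\ref{area}). By the definition of $c$, we conclude that
$$\ell+2\leq(n+t)+\frac{n^2}{n+t}=2n+\frac{t^2}{n+t}.$$
If $t(t-1)<n$, the last fraction is smaller than $1$, and so $\ell\leq2n-2$.\hb

\section{Applications}\label{applications}

\subsection{The sharp bound}

The function $t^2/(n+t)$ increases with $t$, so any upper bound for $t$ can be used in Theorem \ref{main1}. Furthermore, the dimensions of the $L_k$ are unchanged by extending $F$. It is therefore enough to find a matrix of rank one over the algebraic closure.

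\begin{corollary}\label{relation} Suppose that some non-commutative polynomial of degree $d$, with coefficients in the algebraic closure of $F$, takes a value of rank one at elements of $S$. If $d(d-1)<n$, then $\ell\leq2n-2$.
\end{corollary}

\remarks~
\begin{itemize}
\item For $n\geq3$, the corollary covers every generating set whose elements satisfy a quadratic relation up to an error of rank one.
\item If $S$ consists of invertible matrices, it applies as soon as some product of at most $\sqrt n$ generators is a transvection or a pseudo-reflection.
\item The extremal pair mentioned in the introduction has $t=1$ for $n\geq2$. So the conclusion cannot be improved.
\end{itemize}

Matrices of higher rank can be used if they return to their own corner of $M$ sufficiently often.

\begin{corollary} Let $y\in L_s$ have rank $r\geq1$, and suppose that $\dim yL_uy>(r-1)^2$. Then, with $d=2s+u$, we have
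$$\ell\leq2n-2+\frac{d^2}{n+d}.$$
\end{corollary}

\proof We may assume that $F$ is algebraically closed. The space $yMy$ is isomorphic to $M_r(F)$ by a linear map preserving ranks. In the associated projective space of dimension $r^2-1$, the matrices of rank one form a projective variety of dimension $2r-2$. This variety meets every linear subspace of dimension at least $(r-1)^2$. Hence $yL_uy\subset L_d$ contains a matrix of rank one.\hb

The hypothesis of Corollary \ref{relation} can hold even though all matrices in $V$ have minimal polynomial of degree at most three, and none of them has rank one.\\[1ex]
\example Let $U=F^p$ with $p\geq2$, and let $P$ permute the standard basis $e_1,\ldots,e_p$ cyclically. Let $\gamma$ be the second coordinate function on $U$. Put
$$U'=U\oplus U\oplus F\oplus F,\qquad W=U\oplus U',\qquad n=3p+2.$$
For $z\in F^4$, define an endomorphism $X(z)$ of $W$, mapping $U$ to $U'$ and $U'$ to $U$, by
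\begin{eqnarray*}
u&\mapsto&(z_1u,\;z_2u,\;z_3\gamma(u),\;z_4\gamma(u)),\\
(v_1,v_2,s_1,s_2)&\mapsto&P(z_1v_2-z_2v_1)+(z_3s_2-z_4s_1)e_1.
\end{eqnarray*}
Let $S=\{A_1,\ldots,A_4\}$ consist of the values of $X$ at the standard basis of $F^4$.\\[1ex]
The square of $X(z)$ vanishes on $U$, so $X(z)^3=0$. For $z\not=0$, the map $X(z)$ is non-zero on both $U$ and $U'$, and thus has rank at least two. On the other hand, $A_3A_4$ is zero on $U'$ and maps $u\in U$ to $\gamma(u)e_1$, so it has rank one.\\[1ex]
To see that $S$ generates $M$, note that $A_1A_2$ preserves $U$ and $U'$ and acts on $U$ as $P$. Every non-zero vector of $U'$ is mapped to a non-zero vector of $U$ by some $A_i$. Every vector with non-zero component in $U$ is mapped to a non-zero multiple of $e_1$ by some $A_3A_4(A_1A_2)^j$. Finally, $e_1$ generates $W$. This holds over every extension of $F$, so Burnside's theorem applies.\\[1ex]
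Thus $t=2$ for this set, while neither the spectral criteria nor the criterion for a generator of rank one from section \ref{introduction} applies.

\subsection{Possible counterexamples}

Read in the opposite direction, Theorem \ref{main1} restricts any set violating the conjecture.

\begin{corollary} If $\ell=2n-2+e$ with $e\geq1$, then every non-zero matrix in $L_k$ for $k\leq\sqrt{en}$ has rank at least two. This remains true over the algebraic closure of $F$.
\end{corollary}

\proof The theorem gives $t^2\geq e(n+t)>en$ over every extension of $F$.\hb

In particular, a sequence of generating sets with $\ell\geq(2+\eta)n$ for a fixed $\eta>0$ can reach rank one only after a number of steps proportional to $n$.

\section{Asymptotics}\label{asymp}

The numbers $h(k)$ add up to $n^2$, so they define a random variable $X_S$ by
$${\bf P}(X_S=k)=\frac{h(k)}{n^2}.$$
It is the length of a uniformly chosen element of any basis of words adapted to the filtration $(L_k)$. Inequality (\ref{dominate}) compares it with a sum of two uniform variables.

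\begin{proposition}\label{tv} Assume $c\geq1$. Let $Y$ and $Y'$ be independent and uniformly distributed on $\{0,\ldots,c-1\}$ and $\{0,\ldots,n+t-1\}$, respectively. Then the total variation distance between $X_S$ and $Y+Y'$ is at most
$$1-\frac{c\,(n+t)}{n^2}.$$
If $\ell\geq2n-2$, this is at most $t^2/n^2$.
\end{proposition}

\proof Put $\theta=c(n+t)/n^2$, so that $\theta\leq1$ by (\ref{area}). By (\ref{dominate}), we have
$${\bf P}(X_S=k)\geq\theta\cdot{\bf P}(Y+Y'=k)$$
for all $k$. The two laws therefore share a common part of mass at least $\theta$, which proves the first claim. If $\ell\geq2n-2$, then $c\geq n-t$, and so $\theta\geq1-t^2/n^2$.\hb

Recall that the triangular law on $[0,2]$ has density $1-|x-1|$. It is the law of the sum of two independent variables which are uniform on $[0,1]$.\\[2ex]
{\bf Proof (of Theorem \ref{main3}):} The assumptions give $\liminf c/n\geq1$, and we know that $c\leq n$. Hence both $c/n$ and $(n+t)/n$ tend to $1$. The variables $Y/n$ and $Y'/n$ of Proposition \ref{tv} thus converge in law to independent uniform variables on $[0,1]$. The total variation distance in that proposition tends to zero, so $X_S/n$ converges in law to their sum.\hb

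\begin{thebibliography}{99}

\bibitem{GLMS} A.~Guterman, T.~Laffey, O.~Markova, H.~\v{S}migoc, {\it A resolution of Paz's conjecture in the presence of a nonderogatory matrix}, Linear Algebra Appl. 543 (2018), 234--250.

\bibitem{Hamidoune} Y.~O.~Hamidoune, {\it An isoperimetric method in additive theory}, J. Algebra 179 (1996), 622--630.

\bibitem{Laffey} T.~J.~Laffey, {\it Simultaneous reduction of sets of matrices under similarity}, Linear Algebra Appl. 84 (1986), 123--138.

\bibitem{LR} W.~E.~Longstaff, P.~Rosenthal, {\it On the lengths of irreducible pairs of complex matrices}, Proc. Amer. Math. Soc. 139 (2011), 3769--3777.

\bibitem{Pappacena} C.~J.~Pappacena, {\it An upper bound for the length of a finite-dimensional algebra}, J. Algebra 197 (1997), 535--545.

\bibitem{Paz} A.~Paz, {\it An application of the Cayley--Hamilton theorem to matrix polynomials in several variables}, Linear Multilinear Algebra 15 (1984), 161--170.

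\bibitem{Reineke} M.~Reineke, {\it Cohomology of non-commutative Hilbert schemes}, Algebr. Represent. Theory 8 (2005), 541--561.

\bibitem{Shitov} Y.~Shitov, {\it An improved bound for the lengths of matrix algebras}, Algebra Number Theory 13 (2019), 1501--1507.

\bibitem{Sprung} F.~I.~Sprung, {\it A log-log saving for matrix-algebra length and terseness}, arXiv:2607.16679.

\bibitem{VGSA} I.~Vorotnikov, N.~Glebskii, A.~Shipova, I.~Afanasev, {\it A linear upper bound in Paz's length conjecture}, arXiv:2612.41381.

\end{thebibliography}

\end{document}
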